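\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}_\mu}
\newcommand{\bn}{\bar\nu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\bf Necessary and Sufficient Conditions for Functional Inequalities
of L\'evy Type Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be an arbitrary L\'evy measure on $\R^d$, possibly singular and
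non-symmetric, and let $\mu(\dd x)=\e^{-V(x)}\dd x$ be a probability measure.
Under a local regularity condition on $V$, we characterize the Poincar\'e,
super Poincar\'e and weak Poincar\'e inequalities for
$$\E(f)=\iint_{\R^d\times\R^d}(f(x+z)-f(x))^2\,\nu(\dd z)\,\mu(\dd x).$$
The Poincar\'e inequality holds if and only if $\nu$ satisfies Cram\'er's
condition and every distant unit cube receives, from cubes at least twice as
heavy, a flux bounded below by a fixed multiple of its own mass. For Lipschitz
$V$ we also find the optimal rate in the super Poincar\'e inequality. As
applications, we obtain exact thresholds for anisotropic stable processes and
settle a question of J.~Wang on the cylindrical stable process.
\end{abstract}

\section{Introduction}

A symmetric Markov semigroup converges exponentially fast in $L^2$ exactly when
its Dirichlet form satisfies the Poincar\'e inequality. The weak Poincar\'e
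inequality describes slower convergence, and the super Poincar\'e inequality
describes smoothing properties such as hypercontractivity; see
\cite{BGL,RW,WBook}. For one-dimensional diffusions, the Poincar\'e inequality
can be decided by an explicit test \cite{Mu}. Our aim is to give such tests for
L\'evy type jump processes in every dimension.

The known criteria for these processes are sufficient conditions, mostly
designed for a particular kernel. Mouhot, Russ and Sire \cite{MRS} treated
fractional kernels under a differential condition on the potential.
Gressman \cite{Gr} replaced it by a growth condition on the weight over balls of
a fixed size. F.-Y.~Wang and J.~Wang \cite{WW} called for general criteria for
L\'evy type processes. For the rotationally symmetric stable kernel they reached
heavy-tailed measures, using the Lyapunov method of \cite{CGWW}. Tempered,
truncated and other radial kernels were then studied in \cite{CW1,CW2,JW1},
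perturbations in \cite{CWW}, and the cylindrical stable kernel in \cite{JW2}.
These conditions are sharp on certain families of examples. As far as we know,
no characterization is available for general L\'evy measures.

The cylindrical case shows what is missing. Let $d\ge2$, and let the noise consist
of $d$ independent symmetric $\alpha$-stable processes, so that its L\'evy measure
lives on the coordinate axes. Even for the density $c(1+|x|)^{-d-\vv}$, the
Poincar\'e inequality was left undecided for every $\vv>0$ in
\cite[remark (ii) after Corollary 1.2]{JW2}. For rotationally symmetric noise it
holds if and only if $\vv\ge\alpha$ \cite[Corollary 1.2]{WW}. We shall see that for
cylindrical noise it never holds. The transition takes place among the much
lighter densities $c\exp[-a\log^2(1+|x|^2)]$, at the exact value
$a=\alpha/(4\log\frac d{d-1})$.

Now let $\nu$ be any L\'evy measure, that is, $\nu(\{0\})=0$ and
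$\int(1\wedge|z|^2)\,\nu(\dd z)<\infty$, and let $\mu$ be a probability measure on
$\R^d$. For a Borel function $f$ put
$$\Gamma(f)(x)=\int(f(x+z)-f(x))^2\,\nu(\dd z),\qquad
\E(f)=\mu(\Gamma(f)),\qquad \E_0(f)=\int\Gamma(f)\,\dd x,$$
and let $\D=\{f:\mu(f^2)+\E(f)<\infty\}$. We study the Poincar\'e, super
Poincar\'e and weak Poincar\'e inequalities
\begin{align}
\Var(f)&\le C\E(f), && f\in\D,\label{P}\\
\mu(f^2)&\le r\E(f)+\beta(r)\mu(|f|)^2, && r>0,\ f\in\D,\label{SP}\\
\Var(f)&\le\tilde\beta(r)\E(f)+r\|f\|_\infty^2, && r>0,\ f\in\D.\label{WP}
\end{align}
Each is said to hold if it holds with some finite $C$, $\beta$ or $\tilde\beta$.

Write $B(x,r)$ for the open ball, $B_r=B(0,r)$, and $|A|$ for Lebesgue measure. Let
\begin{gather*}
\psi(\xi)=\int(1-\cos\ip\xi z)\,\nu(\dd z),\qquad
\bn(\dd z)=\delta_0(\dd z)+(1\wedge|z|^2)\,\nu(\dd z),\\
Q_k=k+[0,1)^d,\qquad m_k=\mu(Q_k),\qquad k\in\Z^d.
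\end{gather*}
Our test for \eqref{P} consists of Cram\'er's condition and a flux condition.
\begin{itemize}
\item[\bf(C)] $\liminf_{|\xi|\to\infty}\psi(\xi)>0$.
\item[\bf(F)] There exist $r,c>0$ such that, for all but finitely many $k\in\Z^d$,
\begin{equation}\label{F}
\Sigma_k:=\sum_{l:\ m_l\ge2m_k}m_l\,\bn\big(B(k-l,r)\big)\ge c\,m_k.
\end{equation}
\end{itemize}
Because of the atom $\delta_0$, a cube of double mass within distance $r$ is
enough for \eqref{F} when $c\le2$. If there is no such cube, long jumps have to
supply the flux.

When $\nu$ is arbitrary, some regularity of $\mu(\dd x)=\e^{-V(x)}\dd x$ is needed
(Remark \ref{Rem}). We assume that wherever $V$ rises steeply, it falls steeply on
almost a half-ball.
\begin{itemize}
\item[\bf(R)] $V$ is Borel and locally bounded, and for every $R\ge1$ there is
$K_R\ge0$ such that each $x\in\R^d$ satisfies either
\begin{equation}\label{flat}
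V(x+z)\le V(x)+K_R\quad\text{for all }|z|<R,
\end{equation}
or, for some unit vector $e$,
\begin{equation}\label{steep}
V(x+z)\le V(x)-R\quad\text{for all }|z|<R\text{ with }\ip ze\ge1/R.
\end{equation}
\end{itemize}
This holds if $V$ has \emph{bounded increments}, meaning that
$\sup_{|x-y|\le1}|V(x)-V(y)|<\infty$. It also holds if $\nabla^2V$ is bounded above,
in particular if $\mu$ is the convolution of any probability measure with a
standard Gaussian, and if $V$ is radial and convex. See Section 5.

Finally, let $\beta_0(r)\in[0,\infty]$ be the best constant in the unweighted
inequality
\begin{equation}\label{SP0}
\|g\|_2^2\le r\E_0(g)+\beta_0(r)\|g\|_1^2,\qquad g\in L^1(\dd x)\cap L^2(\dd x).
\end{equation}
It is non-increasing, and positive for small $r$. Since
$\E_0(g)=2(2\pi)^{-d}\int\psi|\hat g|^2\dd\xi$,
\begin{equation}\label{b0}
\beta_0(r)\le(2\pi)^{-d}\,\big|\{\psi<1/(2r)\}\big|.
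\end{equation}
So $\beta_0$ is finite whenever $\psi(\xi)\to\infty$. Here is our main result.

\begin{thm}\label{T1}
Let $\nu$ be any L\'evy measure, and let $\mu(\dd x)=\e^{-V(x)}\dd x$ be a
probability measure satisfying {\rm(R)}.
\begin{enumerate}
\item[$(1)$] The Poincar\'e inequality \eqref{P} holds if and only if {\rm(C)} and
{\rm(F)} hold.
\item[$(2)$] The super Poincar\'e inequality \eqref{SP} holds if and only if
$\beta_0(r)<\infty$ for all $r>0$ and
\begin{equation}\label{E}
\lim_{|x|\to\infty}\e^{V(x)}(\mu*\bn)\big(B(x,\vv)\big)=\infty
\quad\text{for every }\vv>0.
\end{equation}
\item[$(3)$] The weak Poincar\'e inequality \eqref{WP} holds if and only if
{\rm(C)} holds.
\end{enumerate}
\end{thm}

Condition (F) is necessary without any hypothesis. For its sufficiency, the
regularity may be imposed on $\nu$ instead of $\mu$:
\begin{itemize}
\item[\bf(R$'$)] $\nu(\dd z)\ge c\,\bn(B(z,1))\,\dd z$ for some $c>0$.
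\end{itemize}

\begin{thm}\label{T2}
Let $\nu$ be any L\'evy measure and $\mu$ any probability measure. If \eqref{P}
holds, even only for $f\in C_0^\infty(\R^d)$, then {\rm(F)} holds. Under
{\rm(R$'$)}, condition {\rm(F)} is equivalent to \eqref{P}.
\end{thm}

For instance, $|z|^{-d-\alpha}\dd z$ satisfies (R$'$). The hypothesis
$\e^{-V(x)}\le C(1+|x|)^{-d-\alpha}$ of \cite[Theorem 1.1(1)]{WW} then gives
\eqref{F} from a single fixed term of the sum.

Next, let $\beta_V(r)\in[0,\infty]$ be the best constant $\beta(r)$ in \eqref{SP},
and set
$$W(x)=\int\e^{V(x)-V(x-z)}\,\bn(\dd z),\qquad
H(t)=\sup\big\{\e^{V(x)}:W(x)\le t\big\}.$$
The optimal rate is the unweighted rate times an explicit factor.

\begin{thm}\label{T3}
Let $\nu$ be any L\'evy measure and let $V$ have bounded increments. There is
$C\ge1$ such that, for all small $r>0$,
$$C^{-1}\beta_0(Cr)\,H\big(1/(Cr)\big)\le\beta_V(r)\le C\beta_0(r/C)\,H(C/r).$$
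\end{thm}

For heavy tails, one function decides the Poincar\'e inequality, the super
Poincar\'e inequality and the log-Sobolev inequality
\begin{equation}\label{LS}
\mu(f^2\log f^2)\le C\E(f),\qquad f\in\D,\ \mu(f^2)=1.
\end{equation}

\begin{cor}\label{C1}
Suppose that $\liminf_{|\xi|\to\infty}\psi(\xi)/\log|\xi|>0$, that $V\in C^1(\R^d)$,
and that $\nabla V(x)\to0$ as $|x|\to\infty$. Let
$$\Phi(x)=\int_{|z|>1}\big(\e^{V(x)-V(x-z)}-1\big)^+\,\nu(\dd z).$$
\begin{enumerate}
\item[$(1)$] \eqref{P} holds if and only if $\liminf_{|x|\to\infty}\Phi(x)>0$.
\item[$(2)$] \eqref{SP} holds if and only if $\lim_{|x|\to\infty}\Phi(x)=\infty$.
\item[$(3)$] \eqref{LS} holds if and only if $\liminf_{|x|\to\infty}\Phi(x)/V(x)>0$.
\end{enumerate}
\end{cor}

We apply this to general stable processes. Let $\alpha\in(0,2)$, let $\sigma$ be a
finite measure on the unit sphere whose support spans $\R^d$, and let
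\begin{equation}\label{st}
\nu(A)=\int\!\!\int_0^\infty1_A(te)\,t^{-1-\alpha}\,\dd t\,\sigma(\dd e).
\end{equation}
In the cylindrical case, $\sigma$ is the counting measure on the coordinate vectors
and their negatives. Potentials below are given up to the normalizing constant, and
$\asymp$ means that the ratio lies between two positive constants.

\begin{cor}\label{C2}
Let $\nu$ be given by \eqref{st}.
\begin{enumerate}
\item[$(1)$] Let $V(x)=\frac{d+\vv}2\log(1+|x|^2)$, $\vv>0$. Then \eqref{P} holds if
and only if
\begin{equation}\label{sp}
\liminf_{u\downarrow0}\ \inf_{|e|=1}\
\int\frac{u^\alpha\,\sigma(\dd e')}{(u+|e-e'|)^{d-1+\vv}}>0.
\end{equation}
If the support of $\sigma$ is not the whole sphere, \eqref{P} fails for every $\vv$.
For $\vv=\alpha$, it holds if and only if $\sigma$ dominates a positive multiple of
the surface measure.
\item[$(2)$] Let $V(x)=a\log^2(1+|x|^2)$, $a>0$, and
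$\kappa=\max_{|e|=1}\operatorname{dist}(e,\operatorname{supp}\nu)$. If
$\kappa<\e^{-\alpha/(8a)}$, then \eqref{LS} holds. Otherwise even \eqref{P} fails.
In the cylindrical case with $d\ge2$, the condition reads
$a>\alpha/(4\log\frac d{d-1})$.
\item[$(3)$] In the cylindrical case, let $V(x)=\sum_{i=1}^d(1+\vv_i)\log(1+|x_i|)$
with all $\vv_i>\alpha$. Then, for small $r$,
$$\beta_V(r)\asymp r^{-\frac d\alpha-\sum_{i=1}^d\frac{1+\vv_i}{\vv_i-\alpha}}.$$
\end{enumerate}
\end{cor}

Since \eqref{P} is stable under bounded changes of $V$, part (1) answers the question
from \cite{JW2}. Part (3) replaces the rate in \cite[Corollary 1.2(2)]{JW2} by the
optimal one. Our last corollary concerns the passage from the classical inequality
to non-local ones, which was the theme of \cite{MRS}.

\begin{cor}\label{C3}
Assume {\rm(R)}, and suppose that $\Var(f)\le C\mu(|\nabla f|^2)$ for
$f\in C_0^\infty(\R^d)$. Then \eqref{P} holds exactly for those L\'evy measures that
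satisfy {\rm(C)}.
\end{cor}

The main point is the sufficiency of (F), which gives only a positive rate of moving
to heavier cubes and no drift towards the origin. Following the weight uphill is in
the spirit of \cite{Gr}. With unbounded jumps, however, a direct iteration loses a
factor $L^d$ on the jumps shorter than $L$, and the tail $\nu(|z|>L)$ need not
compensate for this. We avoid the loss by weighting each block of side $L$ with the
mass of its \emph{heaviest unit cube}, instead of its total mass. Translation
invariance of $\nu$ then gives constants independent of $L$.

Section 2 contains the local estimates. The theorems are proved in Section 3 and the
corollaries in Section 4. Section 5 discusses condition (R).

\section{Local inequalities for $\E$}

We write $\rho=\e^{-V}$. Constants $C$ may change from line to line and never depend
on $f$. Under (R), let $F_R$ be the set of points satisfying \eqref{flat}. It is
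Borel, because $x\mapsto\sup_{B(x,R)}V$ is lower semicontinuous. Both alternatives in
(R) imply that for every $R\ge1$ and every $x$ there is a unit vector $e$ with
\begin{equation}\label{half}
\rho(x+z)\ge\e^{-K_R}\rho(x)\qquad\text{if }|z|<R,\ \ip ze\ge1/R.
\end{equation}

Fix $\phi\in C_0^\infty(B_2)$ with $0\le\phi\le1$, $|\nabla\phi|\le2$ and $\phi=1$ on
$B_1$. Let $\phi_{x,t}=\phi((\cdot-x)/t)$. Then
\begin{equation}\label{bump}
\E(\phi_{x,t})\le\int\Big(1\wedge\frac{4|z|^2}{t^2}\Big)
\big[\mu(B(x,2t))+\mu(B(x-z,2t))\big]\,\nu(\dd z).
\end{equation}
We also have
\begin{equation}\label{cut}
\E_0(\phi_{x,t}f)\le C_t\int_{B(x,2t+1)}\big(\Gamma(f)+f^2\big)\,\dd y.
\end{equation}
Indeed, jumps with $|z|>1$ contribute at most $4\nu(|z|>1)\|\phi_{x,t}f\|_2^2$. For the
other jumps use, with $\chi=\phi_{x,t}$,
\begin{equation}\label{prod}
(\chi f)(y+z)-(\chi f)(y)=\chi(y+z)\big(f(y+z)-f(y)\big)+f(y)\big(\chi(y+z)-\chi(y)\big).
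\end{equation}

We begin with a local inequality that requires only Cram\'er's condition. It is
essential that $R'$ does not depend on $\vv$. We use the Steinitz lemma \cite{GS}:
finitely many vectors in $\R^d$, of norm at most $1$ and with sum $0$, can be ordered
so that all partial sums have norm at most $d$.

\begin{lem}\label{L1}
Assume {\rm(C)}. For every $R>0$ there is $R'>R$ such that, for every $\vv>0$, there
is $C$ with
$$\iint_{B_R\times B_R}(f(x)-f(y))^2\,\dd x\,\dd y
\le C\int_{B_{R'}}\Gamma(f)\,\dd x+\vv\int_{B_{R'}}f^2\,\dd x$$
for all Borel functions $f$.
\end{lem}

\begin{proof}
Choose $R_0\ge1$ and $c_0>0$ such that $\nu_0=1_{\{|z|\le R_0\}}\nu$ satisfies
$$\psi_0(\xi):=\int(1-\cos\ip\xi z)\,\nu_0(\dd z)\ge c_0\quad\text{for large }|\xi|.$$
The group generated by $\operatorname{supp}\nu_0$ is dense. Otherwise some $\xi\ne0$
would have $\ip\xi z\in2\pi\Z$ on this group, and then $\psi_0(n\xi)=0$ for all $n$.
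Take
$$T\ge R\vee(2dR_0+1),\qquad c_0T^2>4\cdot3^d\int|z|^2\,\nu_0(\dd z),\qquad R'=4T.$$

Suppose the assertion fails for some $\vv$. Then there are $f_n$ with
\begin{equation}\label{contra}
\int_{B_{4T}}f_n^2=1,\qquad\int_{B_{4T}}\Gamma(f_n)\to0,\qquad
\iint_{B_R\times B_R}(f_n(x)-f_n(y))^2\ge\vv.
\end{equation}
Passing to a subsequence, we may assume that $f_n\,\dd x$ and $f_n^2\,\dd x$ converge
vaguely on $B_{4T}$, and that $f_n(\cdot+z)-f_n\to0$ in $L^2(B_{4T})$ for
$\nu_0$-a.e.\ $z$. Let $\lambda$ be either of the two limit measures. For
$\varphi\in C_0^\infty(B_1)$ put $w(x)=\int\varphi(y-x)\,\lambda(\dd y)$. Then
$$w(x+z)=w(x)\qquad\text{whenever }x,\ x+z\in B_{4T-1}.$$
This holds first for $\nu_0$-a.e.\ $z$, and then, by continuity and symmetry, for all
$z\in\pm\operatorname{supp}\nu_0$.

Let $h=z_1+\dots+z_N$ be a sum of such vectors with $|h|<3T$. By the Steinitz lemma
applied to $z_i-h/N$, the $z_i$ can be ordered so that their partial sums have norm
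at most $|h|+2dR_0<4T-1$. Thus $w(h)=w(0)$, and by density $w$ is constant on
$B_{3T}$. As $\varphi$ is arbitrary, both limit measures are multiples of Lebesgue
measure on $B_{3T}$. So there are $a\in\R$ and $b\ge0$ such that $g_n=f_n-a$ satisfies
$g_n\,\dd x\to0$ and $g_n^2\,\dd x\to b\,\dd x$ vaguely on $B_{3T}$.

Let $v_n=\phi_{0,T}g_n$ and $I_n=\iint(v_n(x+z)-v_n(x))^2\,\nu_0(\dd z)\,\dd x$. The
Fourier transforms of $v_n$ are uniformly bounded and tend to $0$ pointwise. Hence
Plancherel's identity gives $\liminf I_n\ge2c_0b|B_T|$. On the other hand,
\eqref{prod} and \eqref{contra} give
$$\limsup I_n\le8T^{-2}\,b\,|B_{3T}|\int|z|^2\,\nu_0(\dd z).$$
By the choice of $T$, this forces $b=0$. Then $f_n\to a$ in $L^2(B_T)$, contradicting
\eqref{contra}.
\end{proof}

The next lemma handles the points where $V$ is steep.

\begin{lem}\label{L2}
Assume {\rm(R)}, and let $a>0$ satisfy $\nu(\ip ze\ne0)>a$ for all unit vectors $e$.
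Then, for every $\vv>0$ and all sufficiently large $M$,
$$\mu(f^21_{F_M^c})\le\frac4a\,\E(f)+\vv\mu(f^2),\qquad f\in\D.$$
\end{lem}

\begin{proof}
The sets $\{e:\nu(|z|<n,\ |\ip ze|>1/n)>a\}$ are open, increase with $n$, and cover
the sphere. Fix $n$ for which this set is the whole sphere. Let $\eta$ be the
restriction of $\nu(\dd z)+\nu(-\dd z)$ to $\{1/n<|z|<n\}$; it is a finite measure. If
$M\ge n$ and $x\notin F_M$, then by \eqref{steep} the set of $z$ with
$\rho(x+z)\ge\e^M\rho(x)$ has $\eta$-measure at least $a$. For these $z$,
$$f(x)^2\rho(x)\le2(f(x+z)-f(x))^2\big(\rho(x)\wedge\rho(x+z)\big)
+2\e^{-M}f(x+z)^2\rho(x+z).$$
Integration gives $a\mu(f^21_{F_M^c})\le4\E(f)+2\e^{-M}\eta(\R^d)\mu(f^2)$.
\end{proof}

For $f\ge0$, define the one-sided local oscillation
$$u_R(x)=\int_{B_R}\big((f(x)-f(x+h))^+\big)^2\,\dd h.$$

\begin{prp}\label{P1}
Assume either {\rm(R)} and {\rm(C)}, or {\rm(R$'$)}. For all $R,\vv>0$ there is $C$
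such that, for $0\le f\in\D$,
\begin{align}
\mu(u_R)&\le C\E(f)+\vv\mu(f^2),\label{U}\\
\mu(f^21_{B_R})&\le C\E(f)+\vv\mu(f^2)\qquad\text{if }\mu(f=0)\ge1/2.\label{U2}
\end{align}
\end{prp}

\begin{proof}
We may enlarge $R$ so that $\mu(B_R)\ge3/4$. In \eqref{U2}, the set
$E=\{f=0\}\cap B_R$ then has $\mu(E)\ge1/4$.

Assume (R) and (C). Let $R'$ be given by Lemma \ref{L1} for the radius $R+\sqrt d$.
Since $\psi(te)\le2\nu(\ip ze\ne0)$, Lemma \ref{L2} applies with some $a>0$. As
$u_R\le|B_R|f^2$, we can fix $M\ge R'+\sqrt d$ such that
$$\mu(u_R1_{F_M^c})\le C\E(f)+\frac\vv2\mu(f^2).$$
For $x\in Q_k\cap F_M$ and $y\in B(k,R')$ we have $\rho(x)\le\e^{K_M}\rho(y)$. So Lemma
\ref{L1}, translated to $k$, gives for every $\vv'>0$
$$\mu(u_R1_{Q_k\cap F_M})\le\e^{K_M}\int_{B(k,R')}
\big(C_{\vv'}\Gamma(f)+\vv'f^2\big)\,\dd\mu.$$
Sum over $k$ and choose $\vv'$ small to get \eqref{U}. Moreover,
$|E|\ge(4\sup_{B_R}\rho)^{-1}$ and $|E|f^2\le u_{2R}$ on $B_R$. Thus \eqref{U2} follows
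from \eqref{U}.

Now assume (R$'$), and let $p(z)=\bn(B(z,1))$. By Fubini's theorem,
$$p(z)\ge c\int\bn(\dd v)\int_{B(z,1)\cap B(v,1)}(1\wedge|w|^2)\,\dd w
\ge c'\,\bn(B(z,3/2)).$$
Hence $p(z')\le p(z)/c'$ for $|z-z'|\le1/2$. Iterating, and covering by unit balls, we
find for every $t>0$ a constant $c_t>0$ with
\begin{equation}\label{Rp}
\nu(\dd z)\ge c_t\,\bn(B(z,t))\,\dd z\ge c_t1_{B_t}(z)\,\dd z.
\end{equation}
This gives \eqref{U}. For \eqref{U2}, integrate
$f(x)^2\le2(f(x)-f(w))^2+2(f(y)-f(w))^2$ over $(x,w,y)\in B_R\times B_R\times E$
against $\mu(\dd x)\,\dd w\,\mu(\dd y)$, and use \eqref{Rp}.
\end{proof}

Finally, we transfer the mass of a cube along a jump. Put $s=\sqrt d+2$ and
$\theta=|\{z\in B_2:z_1\ge1/2\}|$. For $f\ge0$ and a ball $D$ of radius $R\ge s$, let
$$q(D)=\inf\Big\{\frac1{|E|}\int_Ef^2\,\dd x:\ E\subset D,\ |E|\ge\theta\Big\}.$$
Averaging $f(x)^2\le2f(y)^2+2((f(x)-f(y))^+)^2$ over $y\in E$ shows that
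\begin{equation}\label{q}
f(x)^2\le2q(D)+2\theta^{-1}u_{2R}(x),\qquad x\in D.
\end{equation}

\begin{lem}\label{L3}
Assume {\rm(R)} or {\rm(R$'$)}. There is $C_0$ such that, for every $0\le f\in\D$,
there are Borel functions $\gamma_l:\R^d\to[0,\infty]$, $l\in\Z^d$, with
$\sum_l\int\gamma_l\,\dd\bn\le C_0\E(f)$ and
$$m_l\,q(D)\le C_0\,\mu(f^21_{B(l,s)})+\gamma_l(z)
\qquad\text{whenever }D\supset B(l+z,s).$$
\end{lem}

\begin{proof}
Under (R), choose a point of $Q_l$ at which $\rho\ge m_l$. By \eqref{half} with $R=2$,
there is $E\subset B(l,s)$ with $|E|=\theta$ and $\rho\ge\e^{-K_2}m_l$ on $E$. Using
$E+z$ in the definition of $q(D)$, we get
\begin{align*}
m_lq(D)&\le C\int_Ef(y+z)^2\,\mu(\dd y)\\
&\le2C\mu(f^21_{B(l,s)})+2C\int_{B(l,s)}(f(y+z)-f(y))^2\,\mu(\dd y).
\end{align*}
Take the last term as $\gamma_l(z)$, and use $\bn\le\delta_0+\nu$.

Under (R$'$), use the set $B(l+z,s)$ instead. This gives
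$$m_lq(D)\le2\mu(f^21_{Q_l})+\frac2{|B_s|}\int_{Q_l}\int_{B(z,2s)}
(f(y+w)-f(y))^2\,\dd w\,\mu(\dd y).$$
Again take the last term as $\gamma_l(z)$. Integration in $z$ produces the measure
$\bn(B(w,2s))\,\dd w$, which is at most $C\nu(\dd w)$ by \eqref{Rp}.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

We first prove the two implications involving the flux condition.

\begin{prp}\label{P2}
Assume either {\rm(R)} and {\rm(C)}, or {\rm(R$'$)}. Then {\rm(F)} implies \eqref{P}.
\end{prp}

\begin{proof}
Let $r,c$ be as in (F), and let $0\le f\in\D$. We shall choose first an integer
$N\ge1$ and then an integer $\ell\ge r+2s$. Put $L=N\ell$, and split $\Z^d$ into the
blocks $\Lambda_n=\Z^d\cap(Ln+[0,L)^d)$, $n\in\Z^d$. Write $n(l)$ for the index of the
block containing $l$, and $n'\sim n$ if $|n-n'|_\infty\le1$. Choose $k_n\in\Lambda_n$
with
$$m_{k_n}=M_n:=\max_{k\in\Lambda_n}m_k.$$
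The ball $D_n=B(Ln,4\sqrt dL)$ contains $B(l,r+s)$ whenever $n(l)\sim n$. Define
$$a_n=M_n\,q(D_n),\qquad b_n=\sum_{n'\sim n}a_{n'},\qquad S=\sum_na_n,\qquad
u=u_{8\sqrt dL}.$$
Lemma \ref{L3} gives
\begin{equation}\label{an}
a_n\le C_0\,\mu(f^21_{B(k_n,s)})+\gamma_{k_n}(0).
\end{equation}
Since $\bn(\{0\})=1$, it follows that $S<\infty$. Also $\sum_nb_n=3^dS$, and
\eqref{q} yields
\begin{equation}\label{fS}
\mu(f^2)\le2L^dS+2\theta^{-1}\mu(u).
\end{equation}

The ball $B(l,s)$ meets at most $C_d$ unit cubes $Q_{l'}$, and each has
$n(l')\sim n(l)$. Applying \eqref{q} on $Q_{l'}$ with $D=D_{n(l')}$, we obtain
$$\mu(f^21_{B(l,s)})\le2C_d\,b_{n(l)}+2\theta^{-1}\mu(u1_{B(l,s)}).$$
Put $\tilde\gamma_l=\gamma_l+2C_0\theta^{-1}\mu(u1_{B(l,s)})$ and $C_1=2C_dC_0$. Then
Lemma \ref{L3} becomes
\begin{equation}\label{key}
m_l\,q(D)\le C_1b_{n(l)}+\tilde\gamma_l(z)\qquad\text{whenever }D\supset B(l+z,s),
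\end{equation}
where $\Delta:=\sum_l\int\tilde\gamma_l\,\dd\bn\le C(\E(f)+\mu(u))$. Note that $C_1$
does not depend on $N$ or $\ell$. We distinguish two kinds of blocks.

(a) Let $I$ be the set of $n$ for which $M_{n'}\ge2^NM_n$ for some $n'\sim n$. For such
$n$, \eqref{key} with $l=k_{n'}$, $z=0$ and $D=D_n$ gives
$a_n\le2^{-N}(C_1b_{n'}+\tilde\gamma_{k_{n'}}(0))$. Each $n'$ is used at most $3^d$
times. Fixing $N$ with $2^{-N}9^dC_1\le1/4$, we get
\begin{equation}\label{I}
\sum_{n\in I}a_n\le\frac S4+3^d\Delta.
\end{equation}

(b) Let $n\notin I$, so that $M_n>0$. Start at $k_n$ and, as long as possible, move to
a lattice point at distance at most $\ell$ whose cube has at least twice the current
mass. After $N$ moves we would be in a block $\Lambda_{n'}$ with $n'\sim n$, at a mass
of at least $2^NM_n$. This is excluded. So the walk stops at a point $p_n$ with
$$n(p_n)\sim n,\qquad m_{p_n}\ge M_n,\qquad
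m_l<2m_{p_n}\ \text{ for }|l-p_n|\le\ell.$$
Let $J$ be the set of $n\notin I$ for which \eqref{F} holds at $k=p_n$. If
$z\in B(p_n-l,r)$, then $B(l+z,s)\subset D_n$. Hence, for $n\in J$, \eqref{F} and
\eqref{key} give
\begin{align*}
c\,a_n&\le\sum_{l:\,|l-p_n|>\ell}m_l\,q(D_n)\,\bn(B(p_n-l,r))\\
&\le\int_{|z|>\ell-r}\ \sum_{l:\,|l+z-p_n|<r}
\big(C_1b_{n(l)}+\tilde\gamma_l(z)\big)\,\bn(\dd z).
\end{align*}
Fix $z$. For each $n$ the inner sum has at most $(2r+1)^d$ terms, and each term
satisfies $|L(n-n(l))-z|_\infty<4L$. Therefore a given block occurs as
$\Lambda_{n(l)}$ for at most $9^d$ values of $n$. Summing over $n$,
$$c\sum_{n\in J}a_n\le27^d(2r+1)^dC_1\,\bn(|z|>\ell-r)\,S+9^d\Delta.$$
Since $\bn$ is finite, we can now fix $\ell$ so large that
\begin{equation}\label{J}
\sum_{n\in J}a_n\le\frac S4+9^dc^{-1}\Delta.
\end{equation}

The complement of $I\cup J$ is finite and does not depend on $f$. On it we use
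\eqref{an}. Together with \eqref{fS}, \eqref{I} and \eqref{J}, this shows that for some
$R$ and $C$,
$$\mu(f^2)\le C\big(\E(f)+\mu(u)+\mu(f^21_{B_R})\big).$$
Proposition \ref{P1} with small $\vv$ now gives $\mu(f^2)\le C\E(f)$ whenever
$0\le f\in\D$ and $\mu(f=0)\ge1/2$. For general $f\in\D$ with median $a$, apply this to
$(f-a)^+$ and $(f-a)^-$. Their energies add up to at most $\E(f)$, so \eqref{P}
follows.
\end{proof}

\begin{prp}\label{P3}
For arbitrary $\mu$ and $\nu$, if $\Var(f)\le C_P\E(f)$ for all
$f\in C_0^\infty(\R^d)$, with $C_P>0$, then {\rm(F)} holds.
\end{prp}

\begin{proof}
Choose $A=A(d)$ such that, for $t\ge\sqrt d$, every ball of radius $2t$ meets at most
$At^d$ unit cubes and is covered by $A$ balls of radius $t$ centered in it. Choose
$t\ge\sqrt d$, then $R\ge1$, and then $N\in\mathbb N$ such that
$$4A\int\Big(1\wedge\frac{4|z|^2}{t^2}\Big)\nu(\dd z)\le\frac1{8C_P},\qquad
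2A(1+t^d)\,\nu(|z|>R)\le\frac1{8C_P},\qquad2^N>2At^d.$$
Set $r=(N+2)(R+2t)$. It suffices to consider $k$ with $m_k>0$ and
$\mu(B(k,r))\le1/2$. Call $l$ \emph{heavy} if $m_l\ge2m_k$. If some heavy $l$ has
$|l-k|<r$, then $\Sigma_k\ge2m_k$.

Otherwise $\mu(B(x,t))\le2At^dm_k$ whenever $|x-k|\le N(R+2t)$. Start at $x=k$ and, as
long as possible, make a move of length at most $R+2t$ that more than doubles
$\mu(B(x,t))$. After fewer than $N$ moves we stop at a point $x$ with
\begin{equation}\label{dbl}
v:=\mu(B(x,t))\ge m_k,\qquad\mu(B(x-z,2t))\le2Av\quad\text{for }|z|\le R.
\end{equation}
The function $f=\phi_{x,t}$ is supported in $B(k,r)$, so
$\Var(f)\ge\mu(f^2)/2\ge v/2$.

We estimate $\E(f)$ by \eqref{bump}. For $|z|\le R$ we use \eqref{dbl}. For $|z|>R$,
the cubes that are not heavy contribute at most $2At^dv$ to $\mu(B(x-z,2t))$. A heavy
cube $Q_l$ can meet this ball only if $z\in B(k-l,r)$. Since $\nu=\bn$ on
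$\{|z|>R\}$, we obtain
$$\frac v{2C_P}\le\E(f)\le\frac v{8C_P}+\frac v{8C_P}+\Sigma_k.$$
Thus $\Sigma_k\ge m_k/(4C_P)$.
\end{proof}

Propositions \ref{P2} and \ref{P3} prove Theorem \ref{T2}.

For the super Poincar\'e inequality we need some preparation. The measure $\mu*\bn$ has
density $G=\rho*\bn=W\rho$, and $W\ge1$. From $f(x+z)^2\le2(f(x+z)-f(x))^2+2f(x)^2$ we
get
\begin{equation}\label{H}
\mu(Wf^2)=\iint f(x+z)^2\,\bn(\dd z)\,\mu(\dd x)\le2\E(f)+2\bn(\R^d)\mu(f^2).
\end{equation}
This plays the role of the weighted inequalities in \cite{CW2,JW1}. Put
$\chi_k=\phi_{k,\sqrt d}$, which equals $1$ on $Q_k$, and $B_k^*=B(k,2\sqrt d+1)$.

\begin{lem}\label{L4}
Let $A,t\ge1$. Suppose that $A^{-1}\le\rho/\rho(x_0)\le A$ and $G\le At\rho(x_0)$ on
$B(x_0,2\sqrt d+1)$. Then there is $C=C(A,\nu,d)$ such that
$$\beta_0(Cr)\le C\rho(x_0)\beta_V(r),\qquad0<r\le1/(Ct).$$
\end{lem}

\begin{proof}
Let $g\in L^2(\dd x)$ vanish outside $B(x_0,2\sqrt d)$, with $\E_0(g)<\infty$.
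Separating $|z|\le1$ from $|z|>1$, we have
$$\E(g)\le A\rho(x_0)\E_0(g)+2\nu(|z|>1)\mu(g^2)+2\int g^2G\,\dd x
\le C\rho(x_0)\big(\E_0(g)+t\|g\|_2^2\big).$$
If $rt$ is small, the definition of $\beta_V$ therefore gives
$$\|g\|_2^2\le Cr\E_0(g)+C\rho(x_0)\beta_V(r)\|g\|_1^2.$$
This inequality is invariant under translations of $g$. Apply it to $g=\chi_kf$, sum
over $k$, and use \eqref{cut}:
$$\|f\|_2^2\le Cr\big(\E_0(f)+\|f\|_2^2\big)+C\rho(x_0)\beta_V(r)\|f\|_1^2.$$
For small $r$, the term $Cr\|f\|_2^2$ is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with (3). Suppose that $|\xi_n|\to\infty$ and $\psi(\xi_n)\to0$. The variances
of $\cos\ip{\xi_n}\cdot$ and $\sin\ip{\xi_n}\cdot$ add up to $1-|\hat\mu(\xi_n)|^2$,
which tends to $1$. Their energies add up to $2\psi(\xi_n)$. So \eqref{WP} fails for
$r<1/2$. Conversely,
$$\Var(f)\le\frac12\Big(\sup_{B_R}\rho\Big)^2
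\iint_{B_R\times B_R}(f(x)-f(y))^2\,\dd x\,\dd y+4\mu(B_R^c)\|f\|_\infty^2.$$
Under (C), choose $R$ large and apply Lemma \ref{L1} with small $\vv$. Since $V$ is
locally bounded, this gives \eqref{WP}.

As \eqref{P} implies \eqref{WP}, part (1) follows from (3) and Propositions \ref{P2}
and \ref{P3}. It remains to prove (2).

\smallskip\emph{Necessity.} Assume \eqref{SP}. By \eqref{half},
$\theta\e^{-K_2}\rho\le1$, so $G$ is bounded. Lemma \ref{L4} with $x_0=0$ shows that
$\beta_0(r)$ is finite for small $r$, hence for all $r$.

Suppose that $(\mu*\bn)(B(x_n,\vv))\le C\rho(x_n)$ with $|x_n|\to\infty$. Let
$f_n=\phi_{x_n,\vv/2}$. By \eqref{bump}, $\E(f_n)\le C\rho(x_n)$. By \eqref{half} with
large $R$, $\mu(f_n^2)\ge c\rho(x_n)$ for some $c>0$. Also
$\mu(f_n)^2\le\mu(B(x_n,\vv))\mu(f_n^2)=o(\mu(f_n^2))$. This contradicts \eqref{SP} for
small $r$, so \eqref{E} holds.

\smallskip\emph{Sufficiency.} Assume that $\beta_0$ is finite and that \eqref{E} holds.
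If $\E_0(g)+\|g\|_2^2\le1$, then \eqref{SP0} applied to $(|g|-t)^+$ gives
$\int_Zg^2\le2t^2|Z|+2r+2\beta_0(r)t^{-2}$ for all $r,t>0$. Hence there is a function
$\omega$ with $\omega(0)=\omega(0+)=0$ such that, for all Borel sets $Z$,
\begin{equation}\label{ui}
\int_Zg^2\,\dd x\le\omega(|Z|)\big(\E_0(g)+\|g\|_2^2\big).
\end{equation}
It follows that $\nu(\ip ze\ne0)=\infty$ for every unit vector $e$. Otherwise, as
$\delta\to0$, the functions $\delta^{-1/2}\phi\,1_{\{|\ip\cdot e|<\delta\}}$ would have
bounded $\E_0$, norms $\|\cdot\|_2\asymp1$, and supports of vanishing measure.

Fix $\delta>0$ and write $\E_1(f)=\E(f)+\mu(f^2)$. By Lemma \ref{L2} and \eqref{H},
there are $M\ge3\sqrt d+1$ and $\lambda$ such that
\begin{equation}\label{two}
\mu(f^21_{F_M^c})+\mu(f^21_{\{W>\lambda\}})\le\delta\E_1(f),\qquad f\in\D.
\end{equation}
Let $Z_k=Q_k\cap F_M\cap\{W\le\lambda\}$. By \eqref{flat},
\begin{equation}\label{Zk}
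\rho(x)\le\e^{K_M}\rho(y),\qquad x\in Z_k,\ y\in B_k^*.
\end{equation}

We claim that $|Z_k|\to0$ as $|k|\to\infty$. Suppose that $|Z_k|\ge a>0$ for infinitely
many $k$, and let $x_k$ be the barycenter of such a $Z_k$. A slab of width $w$ meets
$Q_k$ in volume at most $C_dw$. So there is $a_1=a_1(a,d)>0$ such that, for every unit
vector $e$,
$$\int_{Z_k}\ip{y-x_k}e^+\,\dd y=\frac12\int_{Z_k}|\ip{y-x_k}e|\,\dd y\ge a_1.$$
Thus $\{y\in Z_k:\ip{y-x_k}e\ge a_1/2\}$ has measure at least $a_1/(2\sqrt d)$. Let
$R=(4/a_1)\vee(\sqrt d+1)$ and $x\in B(x_k,1/R)$. Every $y$ in this set satisfies
$|y-x|<R$ and $\ip{y-x}e\ge1/R$. Applying \eqref{half} at the point $x-z$, we obtain
$$\rho(x-z)\le C\int_{Z_k}\rho(y-z)\,\dd y,\qquad z\in\R^d,$$
with $C$ independent of $k$, $x$ and $z$. Integrate against $\bn(\dd z)$ and use
\eqref{Zk}:
$$G(x)\le C\int_{Z_k}W\rho\,\dd y\le C\lambda\e^{K_M}\rho(x_k),\qquad x\in B(x_k,1/R).$$
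This contradicts \eqref{E} and proves the claim.

Now \eqref{ui} with $g=\chi_kf$, together with \eqref{cut} and \eqref{Zk}, gives
$$\mu(f^21_{Z_k})\le C\e^{K_M}\omega(|Z_k|)\int_{B_k^*}\big(\Gamma(f)+f^2\big)\,\dd\mu.$$
By the claim and \eqref{two}, there is $T$ with $\mu(f^21_{B_T^c})\le2\delta\E_1(f)$ for
all $f\in\D$. Applying \eqref{SP0} with small $r$ to $\phi_{0,T}f$, and using
\eqref{cut}, we also get $\mu(f^21_{B_T})\le\delta\E_1(f)+C\mu(|f|)^2$. Hence
$\mu(f^2)\le3\delta\E_1(f)+C_\delta\mu(|f|)^2$ for every $\delta>0$, which implies
\eqref{SP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Both $\log\rho$ and $\log G$ have bounded increments. So Lemma \ref{L4} applies, with a
fixed $A$, at every $x_0$ with $W(x_0)\le t$. Taking $t=1/(Cr)$ and the supremum over
$x_0$ gives the lower bound.

For the upper bound, let $Q_k$ meet $\{W\le t\}$, so that $1/\rho(k)\le CH(t)$. By
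\eqref{SP0} and \eqref{cut},
\begin{align*}
\mu(f^21_{Q_k})&\le C\rho(k)\big(t^{-1}\E_0(\chi_kf)+\beta_0(1/t)\|\chi_kf\|_1^2\big)\\
&\le\frac Ct\int_{B_k^*}\big(\Gamma(f)+f^2\big)\,\dd\mu
+C\beta_0(1/t)H(t)\,\mu(|f|1_{B_k^*})^2.
\end{align*}
Sum over these $k$, and use \eqref{H} on $\{W>t\}$. This gives
$$\mu(f^2)\le C_2t^{-1}\big(\E(f)+\mu(f^2)\big)+C_2\,\beta_0(1/t)H(t)\,\mu(|f|)^2.$$
For $r\le1$, take $t=2C_2/r$. Since $\beta_0$ and $H$ are monotone, one constant $C$
serves for both bounds.
\end{proof}

\section{Proofs of Corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
Condition (C) holds. The function $V$ is Lipschitz, so (R) holds, $V(x)\to\infty$, and
$W-\Phi$ is bounded.

(1) For $R\ge1$ put $\tau_R=\nu(|z|>R)$ and
$W_R(x)=\int_{|z|>R}\e^{V(x)-V(x-z)}\nu(\dd z)$. As $|x|\to\infty$, we have
$V(x)-V(x-z)\to0$ uniformly for bounded $z$. Therefore
$\limsup_{|x|\to\infty}|\Phi-W_R|\le\tau_R$, and
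\begin{equation}\label{lim}
\liminf_{|x|\to\infty}\Phi(x)=\lim_{R\to\infty}\liminf_{|x|\to\infty}W_R(x).
\end{equation}
In (F) we may assume $r>\sqrt d$. Write
$$\Sigma_k=\int\sum_{l:\,|l+z-k|<r}m_l1_{\{m_l\ge2m_k\}}\,\bn(\dd z).$$
For fixed $R$ and large $|k|$, the region $|z|\le R$ contributes nothing. Without the
indicator, the inner sum is comparable to $\rho(k-z)$. The indicator removes at most
$2(2r+1)^dm_k$. So, for large $|k|$,
$$C^{-1}W_R(k)-C\tau_R\le\Sigma_k/m_k\le CW_R(k),$$
with $C$ independent of $R$. Also $W_R\asymp W_R(k)$ on $Q_k$, uniformly in $k$ and $R$.
Hence (F) holds exactly when \eqref{lim} is positive.

(2) By \eqref{b0}, $\beta_0$ is finite. Since $\log G$ is Lipschitz, \eqref{E} means
that $W\to\infty$.

(3) We use the following known fact: \eqref{LS} holds if and only if \eqref{P} holds and
$\beta_V(r)\le\e^{C/r}$ for some $C$ and all small $r$. The bound on $\beta_V$ is
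equivalent to the defective log-Sobolev inequality \cite[Section 3.3]{WBook}, and
\eqref{LS} is equivalent to the defective inequality together with \eqref{P}
\cite[Section 5.1]{BGL}. By \eqref{b0}, $C^{-1}\le\beta_0(r)\le\e^{C/r}$ for small $r$.
So, by Theorem \ref{T3}, the bound on $\beta_V$ holds if and only if $H(t)\le\e^{Ct}$
for large $t$, that is, $V\le CW$ for some $C$. This is equivalent to
$\liminf\Phi/V>0$, which also implies \eqref{P} by (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We have $\psi(\xi)\asymp|\xi|^\alpha$, so Corollary \ref{C1} applies in (1) and (2).
Write $x=Te$ with $|e|=1$ and $T\to\infty$.

(1) The integrand defining $\Phi(x)$ vanishes for $|z|>2T$. For $|z|\le T/2$ it is
bounded, and it tends to $0$ for bounded $z$, uniformly in $e$. Since
$\nu(|z|>T/2)\to0$, we get, uniformly in $e$,
$$\Phi(Te)=o(1)+\int\!\!\int_{T/2}^{2T}
\Big(\frac{1+T^2}{1+(T-t)^2+Tt|e-e'|^2}\Big)^{(d+\vv)/2}
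\frac{\dd t}{t^{1+\alpha}}\,\sigma(\dd e').$$
The inner integral is comparable to
$$T^{d+\vv-1-\alpha}(1+T|e-e'|)^{1-d-\vv}=T^{-\alpha}(T^{-1}+|e-e'|)^{1-d-\vv}.$$
This gives the criterion \eqref{sp}, with $u=1/T$.

If $e\notin\operatorname{supp}\sigma$, the integral in \eqref{sp} is $O(u^\alpha)$. If
$\vv=\alpha$, the kernel in \eqref{sp} has surface integral $\asymp1$, and after
normalization it is an approximate identity on the sphere. So \eqref{sp} holds if
$\sigma$ dominates a positive multiple of the surface measure. The converse follows by
weak convergence as $u\downarrow0$.

(2) Let $\lambda_*=\e^{-\alpha/(8a)}$. Expanding the logarithms gives, uniformly for
$\lambda$ in compact subsets of $(0,1]$,
\begin{equation}\label{ln}
T^{-\alpha}\e^{V(Te)-V(\lambda Te)}\asymp(\lambda_*/\lambda)^{8a\log T}.
\end{equation}
Recall that $\nu(TA)=T^{-\alpha}\nu(A)$.

If $\kappa<\lambda_*$, fix $\lambda\in(\kappa,\lambda_*)$. The function
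$e\mapsto\nu(B(e,\lambda))$ is positive and lower semicontinuous on the sphere, so it
has a positive lower bound. Restrict the integral defining $\Phi(Te)$ to
$z\in TB(e,\lambda)$. By \eqref{ln}, $\Phi(Te)$ grows at least like a positive power of
$T$, uniformly in $e$. Hence \eqref{LS} holds.

If $\kappa\ge\lambda_*$, choose $e$ with
$\operatorname{dist}(e,\operatorname{supp}\nu)=\kappa$. For $|z|\le\delta T\le T/2$ and
large $T$, the concavity of the logarithm gives
$$V(x)-V(x-z)\le C|z|\,T^{-1}\log T\le2C\delta\log(1+|z|).$$
Fix $\delta$ with $2C\delta<\alpha$. By dominated convergence, these $z$ contribute
$o(1)$ to $\Phi(Te)$. By \eqref{ln}, the remaining $z$ contribute at most
$$C\int_{|w|>\delta}\big(\lambda_*/|e-w|\big)^{8a\log T}\,\nu(\dd w).$$
A ray meets a sphere in at most two points, so $|e-w|>\lambda_*$ for $\nu$-a.e.\ $w$.
Thus $\Phi(Te)\to0$, and \eqref{P} fails. In the cylindrical case, $\kappa^2=1-1/d$.

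(3) By scaling and \eqref{b0}, $\beta_0(r)=\beta_0(1)r^{-d/\alpha}$ with
$0<\beta_0(1)<\infty$. Since $\vv_i>\alpha$,
$$\int_{|t|>1}(1+|x_i-t|)^{-1-\vv_i}|t|^{-1-\alpha}\,\dd t\asymp(1+|x_i|)^{-1-\alpha}.$$
Hence $W(x)\asymp\sum_i(1+|x_i|)^{\vv_i-\alpha}$, and
$H(t)\asymp t^{\sum_i(1+\vv_i)/(\vv_i-\alpha)}$ for large $t$. Now apply Theorem
\ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Repeat the construction in the proof of Proposition \ref{P3} with $R=1$. If there is no
heavy $l$ with $|l-k|<r$, then by \eqref{dbl} the function $f=\phi_{x,t}$ satisfies
$\Var(f)\ge v/2$ and $\mu(|\nabla f|^2)\le8At^{-2}v$. For large $t$ this contradicts the
hypothesis. So (F) holds for every $\nu$, and Theorem \ref{T1}(1) applies.
\end{proof}

\section{Potentials satisfying (R)}

\begin{prp}
Condition {\rm(R)} holds for $V=V_1+V_2$ if $V_2$ is Borel with bounded increments and
$V_1$ is of one of the following types:
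\begin{enumerate}
\item[$(1)$] $V_1\in C^2(\R^d)$ and $\nabla^2V_1\le KI$ for some $K\ge0$;
\item[$(2)$] $V_1(x)=v(|x|)$ with $v:[0,\infty)\to\R$ convex and non-decreasing.
\end{enumerate}
\end{prp}

\begin{proof}
We have $|V_2(x+z)-V_2(x)|\le C(R+1)$ for $|z|<R$. So (R) for $V_1$ at radius
$R+C(R+1)$ gives (R) for $V$ at radius $R$. We may therefore assume $V=V_1$.

In case (1), $V(x+z)\le V(x)+\ip{\nabla V(x)}z+KR^2/2$ for $|z|<R$. If
$|\nabla V(x)|\ge R^2+KR^3/2$, then \eqref{steep} holds with
$e=-\nabla V(x)/|\nabla V(x)|$. Otherwise \eqref{flat} holds, with $K_R$ depending only
on $K$ and $R$.

In case (2), either $V$ is Lipschitz or the slope of $v$ tends to infinity. In the
latter case take $e=-x/|x|$. For $|x|\ge R^3$, the vectors $z$ in \eqref{steep} satisfy
$|x+z|\le|x|-1/(2R)$. So \eqref{steep} holds outside a bounded set, and \eqref{flat}
holds on that set for a suitable $K_R$.
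\end{proof}

\begin{rem}\label{Rem}
If neither $\mu$ nor $\nu$ is regular, then (C) and (F) need not imply \eqref{P}. Let
$\nu$ be cylindrical stable in $\R^3$, and let $\mu$ be uniform on
$[0,1)^3\cup[2,3)^3$. Both conditions hold. Let $f$ be the indicator of the set of
points with at least two coordinates in $[0,1)$. It equals $1$ on the first cube and $0$
on the second, and no jump from either cube changes its value. Thus $\E(f)=0$ while
$\Var(f)=1/4$.
\end{rem}

\end{document}
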